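# Exact black holes on a brane in a bulk of Gauss-Bonnet and f(R) gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain in closed form a static, asymptotically flat black hole localized on a Randall-Sundrum three-brane, together with its five-dimensional vacuum bulk. The bulk theory is Einstein-Gauss-Bonnet gravity at the Chern-Simons coupling, and the horizon radius is arbitrary. The horizon is compact, the bulk curvature invariants are bounded, the Poincaré horizon is regular, and the only singularity lies on the brane inside the black hole. The first law holds exactly. The brane metric is unique among localized static spherical solutions with an analytic bulk, although the bulk itself is not unique. The same brane metric, with a different explicit bulk, solves a class of $f(\mathcal R)$ theories with a Gauss-Bonnet term. For generic coupling we construct the tidally charged brane as a convergent series, with a bulk near the brane. This extends the existing first order solution to all orders and corrects it.

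## 1 Introduction

In brane world models our universe is a hypersurface in a spacetime of higher dimension. Randall and Sundrum showed that four-dimensional gravity survives on such a brane even when the extra dimension is infinite [1]. It is then natural to ask what replaces the Schwarzschild solution. The black string [2] has a singularity running along the whole extra dimension. A localized black hole is known exactly one dimension lower [3]. In five dimensions it has been found numerically [4], while the analytic geometries of [5] need matter in the bulk. To our knowledge no closed form solution with a five-dimensional vacuum bulk has been given; see [6] for a recent account.

Much of the analytic work has therefore dealt with the brane alone. Projecting the Einstein equations on the brane leads to the tidally charged black hole [7]. With a Gauss-Bonnet term in the bulk, the projected equations were derived in [8] and their gradient expansion in [9]. Chakraborty and SenGupta [10] used both to propose static spherical vacuum branes, to first order in the Gauss-Bonnet coupling $\alpha$, with and without an $f(\mathcal R)$ term. They did not construct the bulk, and they posed the solution of the full equations as an open problem.

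In this work we solve the bulk equations and the junction conditions exactly. The main result holds at $4\alpha=\ell^2$, where $\ell$ is the anti-de Sitter (AdS) radius and the action is of Chern-Simons form [11]. The brane metric is

$$ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad A=1+\frac{r^2}{\ell^2}\left[1-\left(1+\frac{3GM\ell^2}{r^3}\right)^{2/3}\right],\tag{1}$$

and the bulk is given in Eq. (13).

Two lines of earlier work are close to this result. First, vacuum solutions at the Chern-Simons coupling are known to contain free functions [12], and the same coupling has been used for black strings on branes of codimension two [13]. We use that freedom to fit a regular bulk to the brane. Second, Kofinas and Papantonopoulos [14] wrote down a candidate static exterior for collapsing dust on a Gauss-Bonnet brane, and concluded that it fails the field equations. Their argument does not single out the Chern-Simons coupling with zero dark radiation. In that case their candidate reduces to Eq. (1), and their consistency condition, Eq. (49) of [14], holds identically. Our solution is thus an exception to their no-go result.

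Section 2 collects the field equations. Section 3 presents the black hole, its uniqueness and its thermodynamics. Section 4 treats $f(\mathcal R)$ gravity, and Section 5 treats generic coupling and compares with the perturbative approach. We end with a discussion. The longer calculations are in the Appendix.

We use the mostly positive signature and set $c=\hbar=\ell=1$. Indices $I,J$ refer to the bulk, $\mu,\nu$ to the brane, and $i,j$ to the two brane directions orthogonal to the spheres.

## 2 Gravitational Field Equations in the Bulk and on the Brane

**Bulk equations.** The bulk action is

$$\mathcal A=\frac1{2\kappa^2}\int d^5x\sqrt{-g}\,\left(\mathcal R-2\Lambda+\alpha\mathcal L_{\rm GB}\right),\qquad \beta\equiv4\alpha,\qquad \Lambda=-6+3\beta,$$

with $\kappa^2=8\pi G_5$. The value of $\Lambda$ makes AdS space of unit radius a solution. We measure the departure from it by $F^{IJ}{}_{KL}=\mathcal R^{IJ}{}_{KL}+\delta^{IJ}_{KL}$, where $\delta$ with several indices is the determinant of Kronecker deltas. The field equations then read

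$$\mathcal E^I_J\equiv\frac{1-\beta}{4}\,\delta^{II_1I_2}_{JJ_1J_2}F^{J_1J_2}{}_{I_1I_2}+\frac{\beta}{32}\,\delta^{II_1I_2I_3I_4}_{JJ_1J_2J_3J_4}F^{J_1J_2}{}_{I_1I_2}F^{J_3J_4}{}_{I_3I_4}=0.\tag{2}$$

At $\beta=1$ they become $\epsilon_{IJKLM}F^{JK}\wedge F^{LM}=0$.

**Junction conditions.** The spacetime consists of two copies of the bulk glued along the brane. The brane has metric $h_{\mu\nu}$, tension $\lambda$ and matter stress tensor $T_{\mu\nu}$. We define $K_{\mu\nu}$ with the unit normal $n$ pointing out of the bulk. The junction conditions [15] are

$$2\Pi^\mu_\nu=\kappa^2\left(\lambda\delta^\mu_\nu-T^\mu_\nu\right),\tag{3}$$

$$\Pi^\mu_\nu=\delta^{\mu\mu_1}_{\nu\nu_1}K^{\nu_1}_{\mu_1}+\frac\beta2\,\delta^{\mu\mu_1\mu_2\mu_3}_{\nu\nu_1\nu_2\nu_3}K^{\nu_1}_{\mu_1}\left(\frac12R^{\nu_2\nu_3}{}_{\mu_2\mu_3}-\frac13K^{\nu_2}_{\mu_2}K^{\nu_3}_{\mu_3}\right).$$

We shall use the identity that $D_\mu\Pi^\mu_\nu$ equals, up to sign, the mixed component $\mathcal E_{n\nu}$ of the bulk equations (Eq. (11) of Davis [15]). The flat brane has $K^\mu_\nu=\delta^\mu_\nu$ and $\kappa^2\lambda=2(3-\beta)$. Newton's constant on it is $G=G_5/(1+\beta)$ [9].

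**Spherical symmetry.** Write $h=g_{ij}dx^idx^j+r^2d\Omega^2$ and $K^\mu_\nu={\rm diag}(k^i_j,q,q)$. The brane curvature is described by

$$\psi=\frac{1-(Dr)^2}{r^2},\qquad V^i_j=-\frac{D^iD_jr}{r},$$

and by the Gauss curvature $c$ of $g_{ij}$. For a $2\times2$ matrix $Y$ let $Y^*=({\rm tr}\,Y)\mathbb 1-Y$, so that $Y^{**}=Y$. Sorting the indices in $\Pi^\mu_\nu$ gives

$$\Pi^i_j=\left\{\left[1+\beta(\psi-q^2)\right]k^*+2q\,(\mathbb 1+\beta V)^*\right\}^i_j,\qquad \Pi^\theta_\theta={\rm tr}\left[k^*(\mathbb 1+\beta V)\right]+q\left[1+\beta(c-\det k)\right].\tag{4}$$

By the Gauss equation, the bulk quantity $s\equiv F^{\theta\phi}{}_{\theta\phi}$ takes on the brane the value

$$s=1+\psi-q^2.\tag{5}$$

At $\beta=1$ this is exactly the coefficient of $k^*$ in Eq. (4). If $s=0$, the unknown matrix $k$ drops out of $\Pi^i_j$, and the brane equations close.

**A family of bulk solutions.** At $\beta=1$ the metric

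$$ds^2=\frac{d\rho^2}{1+\rho^2}+\rho^2d\Omega^2+(1+\rho^2)\left[2\,dv\,dx+\Phi(\rho,x,v)\,dv^2\right]\tag{6}$$

solves Eq. (2) for every smooth $\Phi$. It has $s=0$ and

$$\mathcal R=-20+\frac{2+\partial_x^2\Phi}{1+\rho^2}.\tag{7}$$

Both statements are derived in Appendix A.1.

When $\Phi$ is independent of $\rho$, the square bracket is an arbitrary two-dimensional Lorentzian metric $\gamma$, since any such metric has this form locally. The spacetime is then a warped product over hyperbolic three-space, and $\rho=0$ is a regular axis. The only nonzero component of $F$ lies in the plane of $\gamma$ and equals

$$w=\frac{1+c_\gamma}{1+\rho^2},\tag{8}$$

where $c_\gamma=\tfrac12\partial_x^2\Phi$ is the Gauss curvature of $\gamma$.

## 3 Exact Localized Black Hole with Einstein-Gauss-Bonnet Gravity in the Bulk

In this section $\beta=1$, so $G=G_5/2$. We put $\sigma=\kappa^2\lambda/4$. The Randall-Sundrum tension is $\sigma=1$.

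**Closed equations on the brane.** Take any spherically symmetric brane metric with $r>0$ and $1+r^2-(Dr)^2>0$. Define

$$W=\sqrt{1+r^2-(Dr)^2},\qquad \gamma_{ij}=\frac1{1+r^2}\left(g_{ij}-\frac{D_ir\,D_jr}{1+r^2}\right).$$

Since $\det\gamma=W^2\det g/(1+r^2)^3$, the metric $\gamma$ is Lorentzian. Hence

$$ds^2=\frac{d\rho^2}{1+\rho^2}+\rho^2d\Omega^2+(1+\rho^2)\,\gamma_{ij}dx^idx^j,\qquad 0\le\rho\le r(x^i),\tag{9}$$

is a vacuum bulk. Its boundary $\rho=r$ carries exactly the given metric.

On that boundary, splitting $\nabla\rho$ into normal and tangential parts gives $(n\cdot\nabla\rho)^2=1+r^2-(Dr)^2$. The outward normal has $n\cdot\nabla\rho>0$, so $q=W/r$, in agreement with $s=0$. The $ij$ junction conditions become

$$\frac Wr\,(\mathbb 1+V)=\sigma\mathbb 1-4\pi G\,T^*,\tag{10}$$

where $T$ denotes the block $T^i_j$.

The angular condition follows from Eq. (10) when the matter is conserved. Let $\Delta^\mu_\nu$ be the difference of the two sides of Eq. (3). It is conserved because the bulk is a vacuum solution, and its $ij$ block vanishes. Its divergence is therefore $-2\Delta^\theta_\theta D_ir/r$, so $\Delta^\theta_\theta=0$ wherever $Dr\neq0$.

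We conclude that *every spherical solution of Eq. (10) with conserved matter, with $W>0$ and with $Dr\ne0$ on a dense set, is an exact brane world with the bulk (9).*

**The vacuum solution.** Differentiating $W^2$ gives $WD_iW=r(\mathbb 1+V)^j_iD_jr$. Contracting Eq. (10) with $Dr$ then yields

$$D_im=4\pi r^2\left(T^j_i-\delta^j_i\,{\rm tr}\,T\right)D_jr,\qquad 3Gm\equiv W^3-\sigma r^3.\tag{11}$$

Thus $m$ obeys the same equation as the Misner-Sharp mass of general relativity. In vacuum it is a constant $M$. Equation (10) also makes $D_iD_jr$ proportional to $g_{ij}$, so $\epsilon^{ij}D_jr$ is a Killing vector of squared norm $-(Dr)^2$. Using it as $\partial_t$, we find $g=-A\,dt^2+dr^2/A$ with

$$A=1+r^2-W^2,\qquad W=\left(\sigma r^3+3GM\right)^{1/3}.\tag{12}$$

The bulk (9) becomes

$$\boxed{ds^2=\frac{d\rho^2}{1+\rho^2}+\rho^2d\Omega^2+\frac{1+\rho^2}{1+r^2}\left[-A\,dv^2+\frac{2W}{\sqrt{1+r^2}}\,dv\,dr\right],\qquad 0\le\rho\le r,}\tag{13}$$

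where $dv=dt+W\,dr/(A\sqrt{1+r^2})$. The brane is at $\rho=r$.

All the junction conditions can also be checked directly. For Eq. (12) we have $\mathbb 1+V=(WW'/r)\mathbb 1$ and $1+c=(WW')'$. Since $F^{i\theta}{}_{j\theta}=0$ on the brane, the Gauss equation gives $k=W'\mathbb 1$. Equation (4) then reads

$$\Pi^i_j=\frac{2W^2W'}{r^2}\,\delta^i_j,\qquad \Pi^\theta_\theta=\frac{(W^2W')'}{r}.$$

As $W^2W'=\sigma r^2$, we obtain $\Pi^\mu_\nu=2\sigma\delta^\mu_\nu$, as required.

**Geometry of the solution.** Set $\sigma=1$ and $M>0$. Then Eq. (12) is Eq. (1), and we have the following properties.

*(i) The brane is an asymptotically flat black hole when $3GM>1$.* At large $r$,

$$A=1-\frac{2GM}{r}+\frac{G^2M^2}{r^4}+O(r^{-7}).\tag{14}$$

Moreover $A'=2r(1-r/W)>0$ and $A(0)=1-(3GM)^{2/3}$. So there is exactly one horizon $r_h>0$ if $3GM>1$, and none otherwise. It satisfies

$$3GM=(1+r_h^2)^{3/2}-r_h^3,\tag{15}$$

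and every $r_h>0$ occurs.

*(ii) The bulk curvature is bounded and decays away from the black hole.* Introduce

$$X(r)=-\int_r^\infty\frac{W(\bar r)\,d\bar r}{(1+\bar r^2)^{3/2}},\qquad U(r)=\frac{A}{1+r^2}.\tag{16}$$

With $x=X(r)$ we have $\gamma=2\,dv\,dx-U\,dv^2$. Differentiation gives

$$\frac{dU}{dx}=\frac{2\left[rW-(1+r^2)W'\right]}{\sqrt{1+r^2}},\qquad \frac{d^2U}{dx^2}=2-\frac{2(1+r^2)^2W''}{W}.$$

Using $c_\gamma=-\tfrac12d^2U/dx^2$ and $W''=6GMr/W^5$ in Eq. (8), we find

$$w=\frac{6GM\,r\,(1+r^2)^2}{(1+\rho^2)(r^3+3GM)^2}.\tag{17}$$

Every scalar polynomial in the Riemann tensor is a polynomial in $w$. For example, $\mathcal R=-20+2w$ and $\mathcal R_{IJKL}\mathcal R^{IJKL}=40-8w+4w^2$. The function $w$ is bounded on the whole bulk, including the black hole interior, and tends to zero uniformly as $r\to\infty$. The metric (13) is analytic for all $r>0$. The only singular locus is $r=0$, which forces $\rho=0$ and so lies on the brane.

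*(iii) The event horizon is compact.* The $\rho$ and sphere directions are spacelike and orthogonal to $\gamma$, so causal curves project to causal curves of $\gamma$. Hence $r$ cannot increase along a future directed causal curve in $r\le r_h$. From a point with $r>r_h$ one can reach the brane along a timelike curve of constant $r$, and then escape along the brane. The event horizon is therefore $r=r_h$. Its cross section is a three-sphere made of two hyperbolic balls $\rho\le r_h$. It extends a proper distance ${\rm arcsinh}\,r_h$ from the brane, which is the flattened shape anticipated in [3].

*(iv) The Poincaré horizon is regular.* This horizon is at $r=\infty$ with $\rho$ finite. In terms of $z=1/r$,

$$dx=-\frac{(1+3GMz^3)^{1/3}}{(1+z^2)^{3/2}}\,dz,\qquad U=\frac{1+z^2-(1+3GMz^3)^{2/3}}{1+z^2}=z^2+O(z^3).$$

The metric is thus analytic and nondegenerate across $z=0$, which is a degenerate Killing horizon. The coordinate $v$ covers its past component, and the time reversed coordinate covers its future component.

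**Uniqueness of the brane metric.** The condition $s=0$ was a choice in the construction above, but regularity of the bulk enforces it. Consider any vacuum bulk of the form

$$ds^2=-N^2dt^2+ds_2^2+\rho^2d\Omega^2,\tag{18}$$

where $N$ and $\rho$ are functions on a Riemannian surface with metric $ds_2^2$. Appendix A.2 proves the following statement.

*Suppose that the metric (18) is real analytic on a connected static region, and that this region contains a segment of regular axis along which $N$ has a local maximum. Then $s\equiv0$.*

The condition on $N$ is automatic for a localized black hole. Its axis runs from the event horizon to the Poincaré horizon, and $N$ tends to zero at both ends.

Now let such a bulk be bounded by a static, spherical, asymptotically flat vacuum brane with $\sigma=1$. Equations (4) and (5) give Eq. (10) with $W=rq$, and $W$ cannot vanish because $\sigma\ne0$. Equation (11) gives $W^3=r^3+3GM$. Therefore *the brane metric is Eq. (1)*. In particular, it cannot carry a tidal charge.

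The bulk is not unique. The static slices of Eq. (13) are regions of hyperbolic four-space. With any other lapse on these slices one still has $F^{IJ}=dt\wedge(\cdots)$, so Eq. (2) still holds.

**Thermodynamics.** The surface gravity is $\tfrac12|dU/dx|$ at $r_h$, which equals $\tfrac12A'(r_h)$. The temperature is thus

$$T_H=\frac{r_h}{2\pi}\left(1-\frac{r_h}{\sqrt{1+r_h^2}}\right).\tag{19}$$

The entropy is the Jacobson-Myers integral [16], $S=(4G_5)^{-1}\oint(1+2\alpha\,{}^{(3)}\!R)$, over the five-dimensional horizon. Each ball has ${}^{(3)}\!R=-6$ and volume $2\pi\big(r_h\sqrt{1+r_h^2}-{\rm arcsinh}\,r_h\big)$. The crease at the brane adds to $\int{}^{(3)}\!R$, for each ball, twice the integrated mean curvature of its boundary. That integrated mean curvature is $8\pi r_h\sqrt{1+r_h^2}$. With $\alpha=1/4$ and $G_5=2G$, the sum is

$$S=\frac\pi G\left(r_h\sqrt{1+r_h^2}+{\rm arcsinh}\,r_h\right).\tag{20}$$

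Equations (15), (19) and (20) give

$$T_H\frac{dS}{dr_h}=\frac{r_h}{G}\left(\sqrt{1+r_h^2}-r_h\right)=\frac{dM}{dr_h}.$$

So the first law holds exactly. This is an independent check, since $M$ was read off on the brane and $S$ was computed in the bulk.

For large $r_h$, Eq. (20) is the four-dimensional area law with the correction $(\pi/G)\ln2r_h$. The temperature has its maximum at $r_h^2=(\sqrt5-1)/2$. Smaller black holes have positive specific heat, and $T_H\to0$ at the minimum mass $M=\ell/3G$.

**Other tensions and collapse.** For $\sigma>1$ the brane is asymptotically de Sitter. The function $A$ has a single maximum, at $W=\sigma r$, where $A=1-(\sigma^2-1)r^2$. An event horizon and a cosmological horizon are both present precisely when

$$1<3GM<\frac{\sigma}{\sqrt{\sigma^2-1}}.$$

The construction also covers time dependence. Take $g=-A\,d\bar v^2+2\,d\bar v\,dr$, with $M$ in Eq. (12) replaced by a smooth function $M(\bar v)\geq0$. Then

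$$D_iD_jr=\tfrac12\partial_rA\,g_{ij}+\tfrac12\partial_{\bar v}A\,D_i\bar vD_j\bar v,$$

and Eq. (10) holds with the null dust $T_{\bar v\bar v}=\dot M/4\pi r^2$. The black hole can therefore be formed by collapse, with a bulk (9) that is smooth for $r>0$.

## 4 Exact Vacuum Brane with f(R) and Gauss-Bonnet Gravity in the Bulk

We now replace $\mathcal R-2\Lambda$ by $f(\mathcal R)$, keeping $4\alpha=1$. Let $f$ be any smooth function with

$$f(-20)=-14,\qquad f'(-20)=1,\qquad f''(-20)\ne0.\tag{21}$$

An example is $f=\mathcal R+6+f_2(\mathcal R+20)^2$ with any $f_2\neq0$.

On a metric with $\mathcal R\equiv-20$ the derivatives of $f'(\mathcal R)$ vanish, and the bulk equations reduce to Eq. (2) with $\beta=1$. The junction conditions are obtained in the scalar-tensor form with $\varphi=f'(\mathcal R)$, whose boundary term is $\varphi K/\kappa^2$ on each side. For $\varphi\equiv1$, variation of the metric gives Eq. (3) again (see Eq. (21) of Davis [15]). Variation of $\varphi$ on the brane gives one more condition,

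$$K=K_0\equiv\frac{\kappa^2}{2}\frac{d\lambda}{d\varphi}\bigg|_{\varphi=1}.\tag{22}$$

A constant tension gives the known condition $K=0$ [17], while the flat brane in AdS needs $K_0=4$. We allow any $K_0$.

The bulk (13) does not have constant $\mathcal R$, so we return to the family (6). Take $A$, $W$, $X$ and $U$ from Eqs. (12) and (16), with $\sigma,M>0$, and evaluate them at $\rho$. Set

$$\Phi=-U(\rho)+B(\rho)\,y-y^2,\qquad y=x-X(\rho)\ge0.\tag{23}$$

By Eq. (7), $\mathcal R\equiv-20$ for every function $B$, so the bulk equations hold. The boundary $y=0$ has the same induced metric as the brane in Eq. (13), with $r=\rho$.

Write $C=\sqrt{1+\rho^2}$. From $X'=W/C^3$ and $U=1-W^2/C^2$ we find $(\nabla y)^2=Z/C^2$, where $Z=1-By+y^2$. In the coordinates $(v,y,\rho)$ the outward unit normal has

$$n^\rho=\frac{W}{\sqrt Z},\qquad n^y=-\frac{\sqrt Z}{C},$$

and $n^v$ is independent of $v$. Hence $q=W/r$ and $s=0$ on the brane. Equation (10) holds, and the conservation argument of Section 3 gives the rest of Eq. (3).

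Finally, $\sqrt{-g}=C\rho^2\sin\theta$, so on the brane

$$K=\nabla_In^I=\frac{(C\rho^2W)'}{C\rho^2}+\frac{B}{2C}.$$

Equation (22) is therefore satisfied exactly when

$$B=2CK_0-\frac{2\,(C\rho^2W)'}{\rho^2}.\tag{24}$$

Thus *for every $f$ obeying Eq. (21) and every $K_0$, Eqs. (6), (23) and (24) solve the bulk equations on $\rho>0$ and all the junction conditions, with the brane metric (12).* As a check, $M=0$, $\sigma=1$, $K_0=4$ gives $X=-1/C$, $B=2/C$ and $\Phi=-x^2$, which is AdS space.

**Interpretation of the solution.** In [10] the $f(\mathcal R)$ contribution was assumed to be constant on the brane. Here $\mathcal R$ is constant by construction, and $\sigma>1$ gives an exact brane with an event and a cosmological horizon. This bulk is not localized, however, because $B$ diverges along the axis $\rho=0$.

The divergence can be removed at the cost of matter inside the black hole. For $r$ below some $r_0<r_h$, replace $W$ smoothly by $r$ times a positive smooth function of $r^2$, keeping $A=1+r^2-W^2$. Then $X$, $U$ and $B$ are smooth functions of $\rho^2$, so the bulk is smooth and still a vacuum solution. The stress tensor defined by Eq. (3) is supported in $r\le r_0$.

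## 5 Generic Coupling: The Perturbative Solution to All Orders

We return to Einstein-Gauss-Bonnet gravity with any $\beta\ne\pm1$ and the Randall-Sundrum tension. This includes the small coupling regime of [10]. As in that work, we look for a vacuum brane with $g_{tt}g_{rr}=-1$.

**The exact equations.** Put $g=-A\,d\bar v^2+2\,d\bar v\,dr$ with $A=1-r^2\psi$, and take $k=p\mathbb 1$. Then $V=u\mathbb 1$ with $u=-A'/2r$, and

$$r\psi'=2(u-\psi),\qquad ru'=c-u.\tag{25}$$

The junction conditions and the constraint $\mathcal E_{nn}=0$ are algebraic:

$$\begin{aligned}p+2q+\beta\,(p\psi+2qu-pq^2)&=3-\beta,\\ 2p+q+\beta\,(2pu+qc-p^2q)&=3-\beta,\\ (1-\beta)(m_1+4m_2+m_3)+\beta\,(m_1m_3+2m_2^2)&=0.\end{aligned}\tag{26}$$

Here $m_1=1+\psi-q^2$, $m_2=1+u-pq$ and $m_3=1+c-p^2$ are the tangential components of $F$. The constraints $\mathcal E_{n\mu}=0$ hold automatically, because $\Pi^\mu_\nu$ is a constant multiple of $\delta^\mu_\nu$.

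**Convergent solution on the brane.** Linearizing Eq. (26) about the flat brane $p=q=1$, $\psi=u=c=0$ gives

$$(1-\beta)(\delta p+2\delta q)=-\beta(\psi+2u),\qquad(1-\beta)(2\delta p+\delta q)=-\beta(2u+c),\qquad(1+\beta)(\psi+4u+c)=0.\tag{27}$$

For $\beta\ne\pm1$, the implicit function theorem determines $p$, $q$ and $c=-\psi-4u+\cdots$ as analytic functions of $(\psi,u)$ near zero. Equation (25) is then an analytic autonomous system in $\ln r$. Its linear part has eigenvalues $-3$ and $-4$, with eigenvectors $(1,-\tfrac12)$ and $(1,-1)$.

Poincaré's theorem [18] states that an analytic vector field is analytically equivalent to its linear part near a zero, provided that the eigenvalues all have negative real part and none of them is a sum of two or more eigenvalues, with repetition allowed. Both conditions hold here. There is therefore a function $\Psi(\xi,\eta)=\xi+\eta+\cdots$, analytic near the origin, such that

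$$A=1-r^2\,\Psi\!\left(\frac a{r^3},\frac b{r^4}\right)\tag{28}$$

solves Eqs. (25) and (26) exactly. The constants $a$ and $b$ are the mass parameter and the tidal charge. If $|b|\le a^2$ and $a$ is large enough, the series converges for all $r\ge a/4$. It thus covers the horizon and the exterior of a large black hole. Appendix A.3 gives

$$A=1-\frac ar-\frac b{r^2}+\frac{\beta}{2(1+\beta)}\left(\frac a{r^2}+\frac b{r^3}\right)^2+\frac{\beta^2b^2}{5(1-\beta^2)\,r^6}+O(r^{-7}).\tag{29}$$

**The bulk near the brane.** We follow the standard analytic Cauchy argument [19]. In Gaussian normal coordinates, the tangential equations $\mathcal E^\mu_\nu=0$ are linear in the normal derivative $\dot K^\mu_\nu$. When the $m_i$ vanish, this derivative enters as $-(1-\beta)(\dot K\delta^\mu_\nu-\dot K^\mu_\nu)$, which is an invertible map. It remains invertible for small $m_i$.

The Cauchy-Kovalevskaya theorem then gives an analytic solution of the tangential equations near the brane. The identity $\nabla_I\mathcal E^I_J=0$ becomes a linear homogeneous Cauchy-Kovalevskaya system for $\mathcal E_{nJ}$ with zero initial data. So these components vanish as well, and Eq. (28) bounds a five-dimensional vacuum solution.

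**Comparison of the approaches.** For $b=0$, Eq. (29) has Ricci scalar $R=-12\alpha a^2/[(1+\beta)r^6]$ at leading order. This agrees with the trace of the gradient expansion, Eqs. (79) and (81) of [9]. No integration function has to be adjusted to obtain the agreement.

As $\beta\to1$ with $b=0$, the $r^{-4}$ term of Eq. (29) tends to $a^2/4r^4$. This is the term in Eq. (14), with $a=2GM$. The $b^2$ term diverges in the same limit, in line with the absence of tidal charge found in Section 3.

At first order in $\alpha$ and for $b=0$, our correction to $A$ is $+2\alpha a^2/r^4$, whereas [10] gives $-\alpha a^2/r^4$. The latter was obtained from the $tt$ and $rr$ equations, with the projected Weyl tensor held at its $\alpha=0$ value. That tensor is traceless, so the trace of the projected equation used in [10] requires

$$R=-\alpha R_{\mu\nu\mu'\nu'}R^{\mu\nu\mu'\nu'}=-\frac{12\alpha a^2}{r^6}.$$

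The metric of [10] has $R=+6\alpha a^2/r^6$ and violates this condition, while Eq. (29) satisfies it.

## 6 Discussion

We have solved the full equations of a Gauss-Bonnet brane world for a static spherical black hole. At the Chern-Simons coupling the solution is elementary, exists for every horizon radius, and has a regular vacuum bulk from the brane to the Poincaré horizon. Regularity of the axis, which a calculation on the brane alone cannot see, fixes the brane metric and excludes a tidal charge. For generic coupling, a convergent series replaces the first order solution of [10].

The results have definite limits. The Chern-Simons theory is degenerate: its equations have no linear term about AdS space, and they leave the bulk lapse free. We have not addressed stability. The uniqueness statement assumes analyticity and concerns only the brane metric. The $f(\mathcal R)$ solution needs the two tunings in Eq. (21), and its bulk is not localized. For $\beta\ne1$ we have constructed the bulk only near the brane.

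It remains open whether the localized solution can be continued to $\beta$ close to one, and whether such a continuation selects a particular lapse.

## A Appendix: Derivations

### A.1 The bulk family

Put $\rho=\sinh\zeta$. Let $e^1=d\zeta$, $e^2$, $e^3$ be an orthonormal coframe of the hyperbolic metric $d\zeta^2+\sinh^2\!\zeta\,d\Omega^2$, and let

$$e^+=\cosh\zeta\,dv,\qquad e^-=\cosh\zeta\left(dx+\tfrac12\Phi\,dv\right).$$

The metric (6) is $2e^+e^-+(e^1)^2+(e^2)^2+(e^3)^2$. The equations $de^I+\omega^I{}_J\wedge e^J=0$ are solved by the hyperbolic connection together with

$$\omega^+{}_1=\tanh\zeta\,e^+,\qquad\omega^-{}_1=\tanh\zeta\,e^-+\tfrac12\partial_\zeta\Phi\,e^+,\qquad\omega^+{}_+=-\omega^-{}_-=-\tfrac12\partial_x\Phi\,dv.$$

The function $\Phi$ enters the coframe and the connection only through terms proportional to $dv$. The pullback of $F^{IJ}$ to a surface of constant $v$ is therefore independent of $\Phi$. For $\Phi=-x^2$ the metric is AdS$_5$ sliced by AdS$_2$, so this pullback vanishes. Hence every $F^{IJ}$ has the form $dv\wedge(\cdots)$, and every product $F^{JK}\wedge F^{LM}$ is zero. This proves Eq. (2) at $\beta=1$, and also $s=0$.

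Since each $F^{IJ}$ contains $e^+$, only the forms $F^{+J}$ contribute to $\mathcal R+20=F^{IJ}{}_{IJ}$. The forms $F^{+1}$, $F^{+2}$, $F^{+3}$ do not involve $\Phi$, and so vanish. The remaining one is

$$F^{+-}=d\omega^+{}_++\omega^+{}_1\wedge\omega^1{}_++e^+\wedge e^-=e^+\wedge\left[\frac{1+\frac12\partial_x^2\Phi}{\cosh^2\zeta}\,e^-+\frac{\partial_x\partial_\zeta\Phi}{2\cosh\zeta}\,e^1\right].$$

This gives Eq. (7). If $\partial_\zeta\Phi=0$, the metric is a warped product whose warp factor obeys $\nabla\nabla\cosh\zeta=\cosh\zeta\,g$ on hyperbolic space. All mixed planes then have curvature $-1$, which gives Eq. (8).

### A.2 A regular axis forces $s=0$

In this subsection $\nabla$ refers to $ds_2^2$ in Eq. (18). The components of $F$ are

$$s=\frac{1+\rho^2-(\nabla\rho)^2}{\rho^2},\qquad\tau=1-\frac{\nabla N\cdot\nabla\rho}{N\rho},\qquad P=\mathbb 1-\frac{\nabla\nabla N}{N},\qquad Q=\mathbb 1-\frac{\nabla\nabla\rho}{\rho},$$

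together with $\chi$, defined as one plus the Gauss curvature of $ds_2^2$. At $\beta=1$, the $tt$ component, the two-dimensional block and the angular component of Eq. (2) are respectively equivalent to

$$s\chi+2\det Q=0,\qquad sP+2\tau Q=0,\qquad\tau\chi+{\rm tr}(P^*Q)=0.\tag{30}$$

Multiply the third equation by $s$ and use the other two, with ${\rm tr}(Q^*Q)=2\det Q$. The result is $3s\tau\chi=0$.

Suppose that $s\not\equiv0$. By analyticity, either $\tau\equiv0$ or $\chi\equiv0$. The axis is a geodesic, and we denote its arc length by $l$. We show that in both cases

$$\frac{d^2N}{dl^2}=N\quad\text{on the axis.}\tag{31}$$

If $\tau\equiv0$, the second of Eqs. (30) gives $P\equiv0$, and Eq. (31) follows.

If $\chi\equiv0$, Fermi coordinates about the axis give $ds_2^2=d\zeta^2+\cosh^2\!\zeta\,dl^2$. Regularity requires $\rho=\zeta+O(\zeta^3)$. We cannot have $\rho\equiv\sinh\zeta$, since that gives $s\equiv0$. By analyticity,

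$$\rho=\sinh\zeta+\rho_j(l)\,\zeta^j+O(\zeta^{j+1})$$

for some $j\ge3$ and some analytic $\rho_j\not\equiv0$. Substitution gives

$$s=-2j\rho_j\,\zeta^{j-3}+O(\zeta^{j-2}),\qquad Q^l_l=\frac1\rho\left(\rho-\frac{\partial_l^2\rho}{\cosh^2\zeta}-\tanh\zeta\,\partial_\zeta\rho\right)=O(\zeta^{j-1}).$$

The curvature component $\tau$ is bounded near a regular axis. The second of Eqs. (30) therefore gives $P^l_l=O(\zeta^2)$ wherever $\rho_j\neq0$. The zeros of $\rho_j$ are isolated, so $P^l_l=0$ on the whole segment by continuity. This is Eq. (31).

At a local maximum of $N$ along the axis we have $d^2N/dl^2\le0<N$, which contradicts Eq. (31). Hence $s\equiv0$.

### A.3 The second order coefficients

Let $\xi=a/r^3$ and $\eta=b/r^4$. At first order, Eqs. (25) and (27) give

$$\psi=\xi+\eta,\qquad u=-\tfrac12\xi-\eta,\qquad c=\xi+3\eta,\qquad\delta q=-\delta p=\varepsilon\equiv\frac{\beta\eta}{1-\beta}.$$

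The quantities $\Sigma=\psi+4u+c=R/2$ and $\Upsilon=p+q-2$ therefore start at second order. To that order, the sum of the first two of Eqs. (26) is

$$3(1-\beta)\Upsilon+\beta\left(\Sigma+2\varepsilon\eta+2\varepsilon^2\right)=0,$$

and the third is

$$(1-\beta)\left(\Sigma-6\Upsilon+2\varepsilon^2\right)+\beta\left[\tfrac32(\xi+2\eta)^2-(\eta+2\varepsilon)^2\right]=0.$$

Eliminating $\Upsilon$ gives

$$(1+\beta)\,\Sigma=-\beta\left(\tfrac32\xi^2+6\xi\eta+5\eta^2\right)-\frac{2\beta^2\eta^2}{1-\beta}.$$

By Eq. (25), a term $r^{-j}$ in $\psi$ contributes $\tfrac12(j-3)(j-4)r^{-j}$ to $\Sigma$. This factor is $3$, $6$ and $10$ for $\xi^2$, $\xi\eta$ and $\eta^2$ respectively. Hence

$$\Psi=\xi+\eta-\frac{\beta\,(\xi+\eta)^2}{2(1+\beta)}-\frac{\beta^2\eta^2}{5(1-\beta^2)}+\cdots,$$

which is Eq. (29).
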